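\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}

\newenvironment{proof}
    {\rm \trivlist \item[\hskip \labelsep{\bf Proof. }]}
    {\hspace*{\fill}$\Box$\endtrivlist}
\newenvironment{varproof}
    {\rm \trivlist \item[\hskip \labelsep{\bf Proof}]}
    {\hspace*{\fill}$\Box$\endtrivlist}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Re}{\RE}
\renewcommand{\Im}{\IM}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\Kn}{\mathcal K_n}
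\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of universality for the double scaling limit
in random matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Claeys and Kuijlaars: at an
interior point where the limiting eigenvalue density of a unitary
ensemble has a double zero, the correlation kernel converges in a
double scaling limit to a kernel associated with the Hastings-McLeod
solution of Painlev\'e II. The proof covers every real analytic
confining potential, whatever the number of intervals in the spectrum
and whatever other singular points are present.

We use no steepest descent analysis. Potential theory bounds weighted
polynomials, and Cauchy transforms of functions orthogonal to them,
up to a factor $e^{o(n^{1/3})}$. A Gaussian damping of the limiting
kernel absorbs this factor. Two contour integrals then show that the
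damped kernel is close in $L^2$ to the correlation kernel.
\end{abstract}

\section{Introduction}

Let $V:\R\to\R$ be real analytic, with
\begin{equation}\label{growth}
  \lim_{|x|\to\infty}\frac{V(x)}{\log(x^2+1)}=+\infty ,
\end{equation}
and equip the Hermitian $n\times n$ matrices with the probability
measure
\begin{equation}\label{model}
  Z_{n,N}^{-1}\,e^{-N\Tr V(M)}\,dM .
\end{equation}
If $p_{0,N},p_{1,N},\ldots$ are the orthonormal polynomials for the
weight $e^{-NV}$, then the correlation functions of the eigenvalues
are determinants of the kernel
\begin{equation}\label{kernel}
  K_{n,N}(x,y)=e^{-\frac N2 (V(x)+V(y))}
  \sum_{k=0}^{n-1}p_{k,N}(x)p_{k,N}(y),
\end{equation}
see \cite{Deift}. For $n,N\to\infty$ with $n/N\to1$, the eigenvalues
are distributed according to the probability measure $\psi_V(x)dx$
that minimizes
\[
  \iint\log\frac1{|x-y|}\,d\mu(x)d\mu(y)+\int V\,d\mu .
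\]
Its support $S_V$ is a finite union of compact intervals \cite{DKM}.

The local behavior of (\ref{kernel}) is governed by the local behavior
of $\psi_V$. One finds the sine kernel where $\psi_V$ is positive, and
the Airy kernel at an endpoint where $\psi_V$ has a square root zero
\cite{BI1,DKMVZ}. Our subject is an interior point $x^*$ of $S_V$ at
which $\psi_V$ has a double zero. Such a point marks the closing of a
gap in the spectrum, and the transition takes place when $n-N$ is of
order $n^{1/3}$.

Bleher and Its \cite{BI2} found the limiting kernel for the symmetric
quartic potential. A related transition on the unit circle had been
analyzed by Baik, Deift, and Johansson \cite{BDJ}. The theorem for
general real analytic $V$ is due to Claeys and Kuijlaars \cite{CK}.
They give the details when $S_V$ is one interval and $x^*$ is the only
singular point, and they outline the general case in a closing remark.
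Claeys, Kuijlaars, and Vanlessen \cite{CKV} added a spectral
singularity at $x^*$, assuming that there are no other singular
points. All of these papers rely on the Deift/Zhou steepest descent
method. A different proof, through an expansion of the string
equations, was given by Shcherbina \cite{Shch}. It applies to even
potentials of finite smoothness with a one-interval spectrum that is
regular away from the origin.

To define the limiting kernel, let $q$ be the Hastings-McLeod solution
of the Painlev\'e II equation,
\[
  q''(s)=sq(s)+2q(s)^3,\qquad q(s)\sim\Ai(s)\quad\mbox{as } s\to+\infty .
\]
It is smooth on $\R$ \cite{HM}. For real $s$ put
\[
  \theta_s(\zeta)=\tfrac43\zeta^3+s\zeta ,
\]
and consider the equation of Flaschka and Newell \cite{FN},
\begin{equation}\label{lax}
  \frac{d\Phi}{d\zeta}=
  \begin{pmatrix}
   -4i\zeta^2-i(s+2q^2) & 4\zeta q+2iq'\\
   4\zeta q-2iq' & 4i\zeta^2+i(s+2q^2)
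  \end{pmatrix}\Phi ,
\end{equation}
with $q=q(s)$ and $q'=q'(s)$. Exactly one vector solution
$\Phi=(\Phi_1,\Phi_2)^T$ satisfies
\begin{equation}\label{Phi-asymp}
  e^{i\theta_s(\zeta)}\Phi(\zeta;s)=
  \begin{pmatrix}1\\0\end{pmatrix}+O(\zeta^{-1})
\end{equation}
as $\zeta\to\infty$ in closed subsectors of $0<\arg\zeta<\pi$. It is
entire in $\zeta$, and the critical kernel is
\begin{equation}\label{Kcrit}
  K^{crit}(u,v;s)=
  \frac{\Phi_1(v;s)\Phi_2(u;s)-\Phi_2(v;s)\Phi_1(u;s)}{2\pi i(u-v)},
\end{equation}
extended by continuity to $u=v$.

\section{Statement of results}

Let $w_{S_V}$ be the density of the equilibrium measure of the set
$S_V$, that is, of the probability measure on $S_V$ of least
logarithmic energy. We give a new proof of the following theorem,
which is \cite[Theorem 2.1]{CK}.

\begin{theorem}\label{main}
Suppose that $V$ is real analytic on $\R$ and satisfies
{\rm(\ref{growth})}, and that
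\[
  \psi_V(x^*)=\psi_V'(x^*)=0,\qquad \psi_V''(x^*)>0
\]
at an interior point $x^*$ of $S_V$. Suppose that $n,N\to\infty$ with
$n^{2/3}(n/N-1)\to L\in\R$, and set
\begin{equation}\label{constants}
  c=\frac{\pi\psi_V''(x^*)}{8},\qquad
  s=\frac{\pi L}{c^{1/3}}\,w_{S_V}(x^*).
\end{equation}
Then
\begin{equation}\label{limit}
  \frac1{(cn)^{1/3}}
  K_{n,N}\left(x^*+\frac u{(cn)^{1/3}},\,x^*+\frac v{(cn)^{1/3}}\right)
  \to K^{crit}(u,v;s)
\end{equation}
uniformly for $u,v$ in compact subsets of $\R$.
\end{theorem}

\begin{remark}
Nothing is assumed about the number of intervals or about other
singular points, and one argument handles all cases. The steepest
descent method, where it has been carried out, also gives error terms
and asymptotics of the recurrence coefficients \cite{CKV}. These are
not part of Theorem \ref{main}, and we do not obtain them.
\end{remark}

The proof starts from the fact that $K_{n,N}$ is the kernel of the
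orthogonal projection $\Pi_n$ of $L^2(\R)$ onto
\[
  \Hn=\{\,p\,e^{-NV/2} \mid p \mbox{ a polynomial},\ \deg p<n\,\}.
\]
So $K_{n,N}(\cdot,y)$ is determined by two properties: it reproduces
the value at $y$ of every function in $\Hn$, and it belongs to $\Hn$.
We verify approximate versions of both for a localized copy of
$K^{crit}$. There are two ingredients.

\paragraph{Equilibrium measures.}
We need an upper bound for the functions in $\Hn$, and one for the
Cauchy transforms of the functions in $\Hn^\perp$. Both may lose a
factor $e^{o(n^{1/3})}$. At this precision the endpoints and the gaps
of $S_V$ need no special treatment, and we can work with the explicit
density $N\psi_V+(n-N)w_{S_V}$. It may be negative in places, but its
negative part has mass $o(n^{1/3})$ and can be discarded.

The choice of this density is suggested by the formula of Buyarov and
Rakhmanov \cite{BR}, and signed densities were introduced into this
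problem in \cite{CK}. We use no results about either. The tools are
classical: the Bernstein-Walsh argument, and the discretization of a
potential by points of equal mass \cite{SaTo,Totik}.

\paragraph{Approximate reproducing kernels.}
We transplant $K^{crit}(\cdot,v;\sigma)$ to a neighborhood of $x^*$ by
the conformal map of \cite{CK} and multiply it by a Gaussian. The
Gaussian is close to $1$ at distance $n^{-1/3}$ from $x^*$. On a small
fixed contour around $x^*$ it gains a factor exponentially small in
$n^{1/3}$, at the price of a small shift of $\sigma$. As a result the
damped kernel nearly reproduces $\Hn$ when $\sigma$ is slightly larger
than $s$, and nearly belongs to $\Hn$ when $\sigma$ is slightly smaller
than $s$. Continuity in $\sigma$ finishes the proof.

The plan of constructing a local reproducing kernel and then showing
that it is close to the global space is that of Berman, Berndtsson,
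and Sj\"ostrand \cite{BBS} for Bergman kernels. Spending a small part
of the degree on a localizing factor is a standard device for
Christoffel functions \cite{Totik2}, which Lubinsky \cite{Lub} and
Levin and Lubinsky \cite{LL} used to prove bulk universality. Our
contribution is to combine these ideas at the scale $n^{1/3}$. The
combination replaces the Riemann-Hilbert problem for orthogonal
polynomials, all of its parametrices, and the modified equilibrium
problem of \cite{CK}. The one Riemann-Hilbert problem that remains is
the one describing $K^{crit}$ itself. It involves neither $V$ nor $n$.

\paragraph{Outline of the rest of the paper.}
Section 3 proves the two global bounds. Section 4 records the growth
of the critical kernel in the complex plane. Section 5 contains the
two contour integrals, and Section 6 deduces Theorem \ref{main}.

\section{Equilibrium Measures}

From now on $x^*=0$. We write $S$, $\psi$, $w$ for $S_V$, $\psi_V$,
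$w_{S_V}$, and $\|\cdot\|$ for the norm of $L^2(\R)$. Limits are taken
along a sequence of pairs $(n,N)$ as in Theorem \ref{main}. The large
parameter is
\begin{equation}\label{def-m}
  m=(cN)^{1/3},\qquad\mbox{and we have}\qquad
  \frac{n-N}{m}\to\frac{L}{c^{1/3}} .
\end{equation}
Note that $\log N=o(m)$ and $m=o(N)$. Constants $C$ do not depend on
$n$ and may change from line to line.

We use the following standard facts. For a suitable constant $\ell$,
the continuous function
\[
  U(z)=\int\log|z-y|\,\psi(y)\,dy+\ell
\]
satisfies the variational conditions \cite{Deift,SaTo}
\begin{equation}\label{variational}
  U\le V/2\quad\mbox{on }\R,\qquad U=V/2\quad\mbox{on } S .
\end{equation}
By \cite{DKM} there is a real analytic function $q_V$ on $\R$ with
\[
  \psi=\frac1\pi\sqrt{\max(-q_V,0)}\quad\mbox{on }\R,\qquad
  q_V=(V'/2-U')^2\quad\mbox{on }\R\setminus S .
\]
Hence $\psi$ is continuous, and positive almost everywhere on $S$.
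Moreover the set
\[
  Z=\{x\in\R\setminus S\mid U(x)=V(x)/2\}
\]
is finite, since it is bounded by (\ref{growth}) and consists of zeros
of $q_V$. As $\partial_yU(x+iy)$ is $\pi$ times the Poisson integral
of $\psi$ for $y>0$, and $U(\bar z)=U(z)$, we have
\begin{equation}\label{U-lip}
  |U(x+iy)-U(x+iy')|\le\pi\|\psi\|_\infty\,|y-y'| .
\end{equation}

The Green function of $\C\setminus S$ with pole at infinity is
\[
  G(z)=\int_S\log|z-y|\,w(y)\,dy-\log\capac(S).
\]
Since $S$ is a finite union of intervals, $G$ is uniformly continuous
on $\C$ and vanishes on $S$. The density $w$ is continuous in the
interior of $S$ and has inverse square root singularities at the
endpoints \cite[Lemma 4.4.1]{StTo}, so $w\in L^{3/2}(S)$.

We define
\begin{equation}\label{def-W}
  W_n=NU+(n-N)G .
\end{equation}
This function is continuous on $\C$, harmonic off $S$, equal to $NV/2$
on $S$, and equal to $n\log|z|+O(1)$ as $z\to\infty$. Fix a closed
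disk $D$ centered at $0$, so small that $D\cap\R$ lies in the interior
of $S$ and $V$ is analytic in a neighborhood of $D$. The next
proposition is all the global information that we need.

\begin{proposition}\label{global}
Let $\eta>0$. The following hold for all large $n$.
\begin{itemize}
\item[\rm(a)] If $P=pe^{-NV/2}\in\Hn$, then
\[
  |p(z)|\le e^{W_n(z)+\eta m}\,\|P\|,\qquad z\in\C .
\]
\item[\rm(b)] If $h\in L^2(\R)$ is orthogonal to $\Hn$, then
\[
  \left|\int_\R\frac{h(x)e^{-NV(x)/2}}{z-x}\,dx\right|
  \le\frac{e^{-W_n(z)+\eta m}}{|\Im z|^{1/2}}\,\|h\|,
  \qquad z\in D\setminus\R .
\]
\end{itemize}
\end{proposition}

For part (b) we need one polynomial of nearly maximal size.

\begin{lemma}\label{peak}
Let $\eta>0$. For all large $n$ there is a polynomial $Q$ of degree at
most $n$ such that
\[
  |Q|\le e^{NV/2+\eta m}\quad\mbox{on }\R,\qquad
  |Q|\ge e^{W_n-\eta m}\quad\mbox{on } D\cap\{\Im z\ge0\}.
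\]
\end{lemma}

\begin{proof}
It is enough to take $\eta<1$ and to prove the bounds with $C\eta$ in
place of $\eta$, where $C$ is independent of $\eta$. Let
$R(z)=\prod_{y\in Z}(z-y)$, let $d\ge 0$ be its degree, and put
\[
  j=\lceil\eta m\rceil,\qquad k=n-N-(d+1)j .
\]
Then $|k|\le Cm$. We construct $Q$ in three steps.

\medskip\noindent{\em Step 1: a positive measure.}
On $S$ let $\rho=\max(-N\psi-kw,0)$. We have $0\le\rho/m\le Cw$. Since
$k=o(N)$, at each interior point of $S$ where $\psi>0$ we have $\rho=0$
for large $n$. Dominated convergence gives
\begin{equation}\label{rho}
  \|\rho\|_{L^{3/2}(S)}=o(m).
\end{equation}
The measure $d\nu=(N\psi+kw+\rho)\,dy$ on $S$ is positive. Its mass is
$N+k+o(m)$, which is at most $n-dj$ for large $n$.

\medskip\noindent{\em Step 2: discretization.}
Let $[a,b]$ be the convex hull of $S$. For
$l=1,\ldots,\lfloor\nu(S)\rfloor$ let $y_l$ be the smallest point with
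$\nu([a,y_l])=l$. Then $E(y)=\#\{l\mid y_l\le y\}-\nu([a,y])$
satisfies $|E|\le1$. Fix $z$ with $\Im z\ge0$ and put
\[
  g(y)=\log|z+i/N-y|,\qquad y\in[a,b].
\]
This function is smooth, monotone on each side of $\Re z$, and bounded
in modulus by $\log N+C\log(2+|z|)$. Integration by parts gives
\[
  \Big|\sum_l g(y_l)-\int g\,d\nu\Big|
  =\Big|g(b)E(b)-\int_a^bE\,g'\,dy\Big|
  \le5\max|g|=o(m)\log(2+|z|).
\]
We also have $\|g\|_{L^3(S)}\le C\log(2+|z|)$. So by (\ref{rho}) and
H\"older's inequality, $\int_S g\rho\,dy=o(m)\log(2+|z|)$. Finally,
$\int_S g\,(N\psi+kw)\,dy$ equals $(NU+kG)(z+i/N)$ plus a constant
independent of $z$. By (\ref{U-lip}) and the uniform continuity of
$G$, removing the shift $i/N$ changes this by $o(m)$. Therefore a
suitable constant multiple $Q_0$ of $\prod_l(z+i/N-y_l)$ satisfies
\begin{equation}\label{Q0}
  \log|Q_0(z)|=NU(z)+kG(z)+o(m)\log(2+|z|),
\end{equation}
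uniformly for $\Im z\ge0$.

\medskip\noindent{\em Step 3: the points of $Z$.}
Let $Q=Q_0R^j$, which has degree at most $n$. Since $R$ has no zeros
in $D$, (\ref{Q0}) gives $\log|Q|\ge W_n-C\eta m$ on
$D\cap\{\Im z\ge0\}$. On $\R$ it gives
\begin{equation}\label{Q-real}
  \log|Q|-\tfrac N2V=-N\left(\tfrac12V-U\right)
  +\big(kG+j\log|R|\big)+o(m)\log(2+|x|).
\end{equation}
Now $G$ vanishes on $S$, and $\log|R|$ tends to $-\infty$ at the points
of $Z$. So $S\cup Z$ has a bounded open neighborhood in $\R$, depending
on $\eta$ but not on $n$, on which $kG+j\log|R|\le C\eta m$. There
(\ref{Q-real}) is at most $C\eta m$ for large $n$, by
(\ref{variational}). Outside this neighborhood,
$\frac12V-U\ge\kappa\log(2+|x|)$ for some $\kappa>0$, by
(\ref{growth}) and the definition of $Z$. The other terms of
(\ref{Q-real}) are at most $Cm\log(2+|x|)$. As $m=o(N)$,
(\ref{Q-real}) is negative there for large $n$.
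\end{proof}

\begin{varproof} {\bf of Proposition \ref{global}.}
(a) Let $M=|P(x_0)|$ be the maximum of $|P|$ on $S$. The function
$\log|p|-W_n$ is subharmonic off $S$, equals $\log|P|$ on $S$, and
tends to $-\infty$ at infinity. By the maximum principle,
\begin{equation}\label{BW}
  |p|\le Me^{W_n}\qquad\mbox{on }\C .
\end{equation}
It remains to show that $M\le e^{o(m)}\|P\|$, uniformly in $P$.

For $|z-x_0|\le1/N$ we have $NU(z)\le NV(x_0)/2+C$, by (\ref{U-lip}),
(\ref{variational}), and the local Lipschitz continuity of $V$. We
also have $(n-N)G(z)=o(m)$. So (\ref{BW}) gives
$|p(z)|\le\Lambda|p(x_0)|$ on this disk, where $1\le\Lambda=e^{o(m)}$
does not depend on $p$. By Cauchy's estimate,
$|p'|\le2N\Lambda|p(x_0)|$ for $|z-x_0|\le1/(2N)$. Hence
$|p(x)|\ge|p(x_0)|/2$ for $|x-x_0|\le1/(4N\Lambda)$. Since $NV$ varies
by a bounded amount on this interval, $\|P\|^2\ge M^2/(CN\Lambda)$, as
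required.

(b) Take $Q$ from Lemma \ref{peak}, with $\eta/3$ in place of $\eta$.
The quotient $(Q(z)-Q(x))/(z-x)$ is a polynomial in $x$ of degree less
than $n$. Because $h$ is orthogonal to $\Hn$, which is invariant under
complex conjugation,
\[
  Q(z)\int_\R\frac{h(x)e^{-NV(x)/2}}{z-x}\,dx
  =\int_\R\frac{h(x)\,Q(x)e^{-NV(x)/2}}{z-x}\,dx .
\]
By the Cauchy-Schwarz inequality the right-hand side has modulus at
most $e^{\eta m/3}(\pi/|\Im z|)^{1/2}\|h\|$. Dividing by $Q(z)$ proves
(b) for $\Im z>0$. For $\Im z<0$ use $\overline{Q(\bar z)}$.
\end{varproof}

\section{The $\psi$-functions Associated with Painlev\'e II}

We let $\sigma$ denote a variable real value of the Painlev\'e
parameter and reserve $s$ for the number in (\ref{constants}). The
rays $\arg\zeta=\pm\pi/6$ and $\arg\zeta=\pm5\pi/6$ cut the plane into
a right, a top, a left, and a bottom sector. We quote the
Riemann-Hilbert description of the Hastings-McLeod solution, whose
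Stokes multipliers are $1,0,-1$; see \cite{FN,DZ,FIKN}, and
\cite[Section 2]{CKV} with $\alpha=0$. Written out column by column,
it reads as follows.

\begin{quote}
Equation (\ref{lax}) with parameter $\sigma$ has entire vector
solutions $F_-$ and $F_+$, jointly continuous in
$(\zeta,\sigma)\in\C\times\R$, with $\det(F_-,F_+)=1$, such that the
matrix
\begin{equation}\label{Psi}
  \Psi=\begin{cases}
   (F_-,\ F_+) & \mbox{in the left and right sectors},\\
   (F_-+F_+,\ F_+) & \mbox{in the top sector},\\
   (F_-,\ F_-+F_+) & \mbox{in the bottom sector}
  \end{cases}
\end{equation}
satisfies
\begin{equation}\label{Psi-asymp}
  \Psi(\zeta;\sigma)=\big(I+O(\zeta^{-1})\big)
  \begin{pmatrix}e^{-i\theta_\sigma(\zeta)}&0\\
  0&e^{i\theta_\sigma(\zeta)}\end{pmatrix}
\end{equation}
as $\zeta\to\infty$, uniformly in each closed sector and for $\sigma$
in compact sets.
\end{quote}

Comparison with (\ref{Phi-asymp}) in the top sector shows that
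$\Phi=F_-+F_+$. We measure growth by the function
\[
  \tau_\sigma(\zeta)=\sgn(\Im\zeta)\,\Im\theta_\sigma(\zeta),
\]
which vanishes on $\R$ and satisfies
\begin{equation}\label{shift}
  \tau_{\sigma+\eps}(\zeta)=\tau_\sigma(\zeta)+\eps|\Im\zeta| .
\end{equation}

\begin{lemma}\label{split}
Let $v$ and $\sigma$ range over a compact subset of $\R$. The kernel
$K^{crit}(\zeta,v;\sigma)$ is entire in $\zeta$, jointly continuous,
and satisfies
\begin{equation}\label{K-bound}
  |K^{crit}(\zeta,v;\sigma)|\le
  C\,\frac{e^{\tau_\sigma(\zeta)}}{1+|\zeta|},\qquad\zeta\in\C .
\end{equation}
It splits as $K^{crit}=K^++K^-$, where $K^\pm$ is analytic in $\zeta$
except for a simple pole at $v$ with residue $\pm1/(2\pi i)$, and
\begin{equation}\label{Kpm-bound}
  |K^\pm(\zeta,v;\sigma)|\le
  C\,\frac{e^{-\tau_\sigma(\zeta)}}{|\zeta-v|},\qquad\pm\Im\zeta\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
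By (\ref{Kcrit}) we have $K^{crit}=K^++K^-$ with
\[
  K^\pm(\zeta,v;\sigma)=
  \frac{\det\big(\Phi(v;\sigma),F_\pm(\zeta;\sigma)\big)}
  {2\pi i(\zeta-v)} .
\]
The residues follow from $\det(\Phi,F_\pm)=\pm1$. They cancel, so
$K^{crit}$ is entire in $\zeta$, and Cauchy's formula gives joint
continuity also near $\zeta=v$.

Throughout the upper half-plane $F_+$ is the second column of $\Psi$,
and throughout the lower half-plane $F_-$ is the first. Thus
$|F_\pm|\le Ce^{-\tau_\sigma}$ for $\pm\Im\zeta\ge0$, which gives
(\ref{Kpm-bound}).

For (\ref{K-bound}) it suffices to show that
$|\Phi|\le Ce^{\tau_\sigma}$ for large $|\zeta|$. In the top and bottom
sectors $\Phi$ is a column of $\Psi$, and the bound is contained in
(\ref{Psi-asymp}). In the left and right sectors (\ref{Psi-asymp})
gives $|\Phi|\le C(e^{\tau_\sigma}+e^{-\tau_\sigma})$. There, with
$\zeta=x+iy$,
\[
  \tau_\sigma(\zeta)=|y|\left(\tfrac43(3x^2-y^2)+\sigma\right)
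  \ge|y|\left(\tfrac83|\zeta|^2+\sigma\right),
\]
which is nonnegative for large $|\zeta|$.
\end{proof}

\section{Local Analysis}

\subsection{The conformal map}

Near the origin, $W_n-\frac N2\Re V$ is close to $\tau_s$ in a suitable
coordinate. This is where the constants (\ref{constants}) come from.

\begin{lemma}\label{local}
There is a conformal map $f$ near $0$, real on the real line, with
$f(0)=0$ and $f'(0)=1$, that has the following property. For every
$\eps>0$ there is $\delta>0$ such that
$\Delta=f^{-1}(\{|\xi|\le\delta\})$ is a closed Jordan domain in $D$,
and for all large $n$,
\begin{equation}\label{sandwich}
  \tau_{s-\eps}(mf(z))\le W_n(z)-\tfrac N2\Re V(z)\le
  \tau_{s+\eps}(mf(z)),\qquad z\in\Delta .
\end{equation}
\end{lemma}

\begin{proof}
The functions $U-\frac12\Re V$ and $G$ are harmonic in the upper half
of $D$ and vanish continuously on its diameter. By Schwarz reflection
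they equal $\Im\varphi$ and $\Im\chi$ there, where $\varphi$ and $\chi$
are analytic in the interior of $D$, real on the real line, and zero at
$0$. Taking normal derivatives on the diameter, we find
$\varphi'=\pi\psi$ and $\chi'=\pi w$. So
\[
  \varphi(z)=\frac{\pi\psi''(0)}6\,z^3+O(z^4)=\frac43cz^3+O(z^4),
\]
and we may define $f(z)=z+O(z^2)$ by $\varphi=\frac43cf^3$.

Let $\zeta=mf(z)$. For small $z$ in the upper half-plane we have
$\Im\zeta>0$ and, since $m^3=cN$,
\[
  W_n(z)-\tfrac N2\Re V(z)=\Im\left(\tfrac43\zeta^3\right)
  +\frac{n-N}m\,\frac{\Im\chi(z)}{\Im f(z)}\,\Im\zeta .
\]
As $\chi$ and $f$ are real on the real line,
$\Im\chi(z)/\Im f(z)\to\chi'(0)=\pi w(0)$ when $z\to0$. By
(\ref{def-m}) and (\ref{constants}), the coefficient of $\Im\zeta$
therefore lies between $s-\eps$ and $s+\eps$ if $z$ is small and $n$ is
large. This is (\ref{sandwich}) for $\Im z>0$. All three terms of
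(\ref{sandwich}) are continuous and invariant under $z\mapsto\bar z$,
so it holds on $\Delta$.
\end{proof}

\subsection{The damped kernel}

Fix $\eps>0$, and take $\delta$ and $\Delta$ from Lemma \ref{local}.
Constants may now depend on $\eps$ and $\delta$. Let $I=\Delta\cap\R$,
and let $\Gamma^+$ and $\Gamma^-$ be the upper and lower halves of
$\partial\Delta$, both oriented from left to right. They meet $\R$ at
right angles.

Let $x_n$ be real numbers with $mx_n\to v\in\R$, and put
\[
  \Kn=K_{n,N}(\cdot,x_n),\qquad v_n=mf(x_n),
\]
so that $v_n\to v$. For $z\in\Delta$ and $\zeta=mf(z)$ we define
\begin{equation}\label{def-T}
  T_\sigma(z)=mf'(z)\,\gamma(\zeta)\,K^{crit}(\zeta,v_n;\sigma),\qquad
  \gamma(\zeta)=\exp\left(\frac{\eps\,(v_n^2-\zeta^2)}{2\delta m}\right).
\end{equation}
We also regard $T_\sigma$ as an element of $L^2(\R)$, by restricting it
to $I$ and extending it by zero. Replacing $K^{crit}$ by $K^\pm$ in
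(\ref{def-T}) gives a splitting $T_\sigma=T_\sigma^++T_\sigma^-$. The
only pole of $T_\sigma^\pm$ is at $x_n$, and the residue there is
$\pm1/(2\pi i)$.

For $z\in\partial\Delta$ we have $|\zeta|=\delta m$, and so
\[
  -\Re\zeta^2=-\delta^2m^2+2(\Im\zeta)^2
  \le-\delta^2m^2+2\delta m|\Im\zeta| .
\]
Hence $|\gamma(\zeta)|\le Ce^{-\eps\delta m/2+\eps|\Im\zeta|}$.
Together with Lemma \ref{split} and (\ref{shift}), this gives for large
$n$
\begin{align}
  |T_{s+2\eps}^\pm(z)|&\le Ce^{-\eps\delta m/2}\,
     e^{-\tau_{s+\eps}(\zeta)}, && z\in\Gamma^\pm, \label{T-big}\\
  |T_{s-2\eps}(z)|&\le Ce^{-\eps\delta m/2}\,
     e^{\tau_{s-\eps}(\zeta)}, && z\in\partial\Delta . \label{T-small}
\end{align}

\subsection{Two contour integrals}

\begin{proposition}\label{approx}
As $n\to\infty$,
\begin{align}
  \|\Kn-\Pi_nT_{s+2\eps}\|&=O(e^{-\eps\delta m/4}), \label{reproduces}\\
  \|T_{s-2\eps}-\Pi_nT_{s-2\eps}\|&=O(e^{-\eps\delta m/4}). \label{belongs}
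\end{align}
\end{proposition}

\begin{proof}
We apply Proposition \ref{global} with $\eta=\eps\delta/4$. Both $\Hn$
and $\Hn^\perp$ are invariant under complex conjugation, so norms in
these spaces can be computed by duality with the bilinear pairing.

Let $T=T_{s+2\eps}$, and let $P\in\Hn$ with $\|P\|\le1$. We move the
integral of $PT$ from $I$ to $\Gamma^-$, and then move the part
containing $T^+$ across the pole to $\Gamma^+$. This gives
\[
  \int_IPT\,dx=P(x_n)+\int_{\Gamma^+}PT^+\,dz+\int_{\Gamma^-}PT^-\,dz .
\]
By Proposition \ref{global}(a) and (\ref{sandwich}) we have
$|P(z)|\le e^{\eta m+\tau_{s+\eps}(\zeta)}$ on $\Delta$. So by
(\ref{T-big}) the last two integrals are $O(e^{-\eps\delta m/4})$,
uniformly in $P$. Since $P(x_n)=\int P\Kn\,dx$ and
$\int PT\,dx=\int P\,\Pi_nT\,dx$, taking the supremum over $P$ proves
(\ref{reproduces}).

Now let $T=T_{s-2\eps}$, and let $h\in\Hn^\perp$ with $\|h\|\le1$. Put
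\[
  H(z)=e^{NV(z)/2}\int_\R\frac{h(x)e^{-NV(x)/2}}{z-x}\,dx,
  \qquad z\in\Delta\setminus\R .
\]
Cauchy's formula for $Te^{NV/2}$ and Fubini's theorem give
\[
  \int_IhT\,dx=\frac1{2\pi i}\oint_{\partial\Delta}HT\,dz .
\]
Fubini's theorem applies because, for fixed $n$, the integral of
$|h(x)|e^{-NV(x)/2}/|z-x|$ over $\R$ is $O(|\Im z|^{-1/2})$, and
$|\Im z|^{-1/2}$ is integrable on $\partial\Delta$. By Proposition
\ref{global}(b) and (\ref{sandwich}),
\[
  |H(z)|\le|\Im z|^{-1/2}\,e^{\eta m-\tau_{s-\eps}(\zeta)} .
\]
So by (\ref{T-small}) the contour integral is
$O(e^{-\eps\delta m/4})$, uniformly in $h$. Taking the supremum over
$h$ proves (\ref{belongs}).
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove convergence in $L^2$. For $g\in L^2(\R)$ write
$\widetilde g(u)=m^{-1}g(u/m)$, so that
$\|\widetilde g\|=m^{-1/2}\|g\|$. Let
$k_\sigma=K^{crit}(\cdot,v;\sigma)$. By Lemma \ref{split},
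\begin{equation}\label{dominate}
  |K^{crit}(u,v;\sigma)|\le\frac C{1+|u|},\qquad u\in\R,
\end{equation}
for $v$ and $\sigma$ in compact sets. Hence $k_\sigma$ depends
continuously on $(v,\sigma)$ as an element of $L^2(\R)$.

Fix $\eps$ and $\sigma$. For each real $u$ we have $mf(u/m)\to u$,
$f'(u/m)\to1$, and $\gamma(mf(u/m))\to1$, so
$\widetilde T_\sigma(u)\to k_\sigma(u)$. For $x\in I$, the factors
$f'(x)$ and $\gamma(mf(x))$ are bounded and $|f(x)|\ge|x|/C$. So
(\ref{dominate}) gives $|\widetilde T_\sigma(u)|\le C/(1+|u|)$, and by
dominated convergence
\begin{equation}\label{T-limit}
  \widetilde T_\sigma\to k_\sigma\qquad\mbox{in } L^2(\R).
\end{equation}

Now write
\[
  \Kn-T_{s-2\eps}=(\Kn-\Pi_nT_{s+2\eps})
  +\Pi_n(T_{s+2\eps}-T_{s-2\eps})
  +(\Pi_nT_{s-2\eps}-T_{s-2\eps}).
\]
The first and last terms tend to zero by Proposition \ref{approx}, and
$\Pi_n$ does not increase norms. After rescaling, (\ref{T-limit})
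yields
\[
  \limsup_{n\to\infty}\|\widetilde{\mathcal K}_n-k_s\|
  \le\|k_{s+2\eps}-k_{s-2\eps}\|+\|k_{s-2\eps}-k_s\| .
\]
The left-hand side does not depend on $\eps$, and the right-hand side
tends to zero with $\eps$. We have shown that
\begin{equation}\label{L2}
  \frac1mK_{n,N}\left(\frac{\cdot}{m},x_n\right)\to K^{crit}(\cdot,v;s)
  \quad\mbox{in } L^2(\R),\qquad\mbox{whenever } mx_n\to v .
\end{equation}

To pass to pointwise convergence, suppose also that $my_n\to u$. The
reproducing property
$K_{n,N}(y_n,x_n)=\int K_{n,N}(t,y_n)K_{n,N}(t,x_n)\,dt$ and
(\ref{L2}) give
\begin{equation}\label{pointwise}
  \frac1mK_{n,N}(y_n,x_n)\to
  J(u,v):=\int_\R K^{crit}(t,u;s)K^{crit}(t,v;s)\,dt .
\end{equation}
Take $x_n=v/m$ and $y_n=u/m$, and compare (\ref{pointwise}) with
(\ref{L2}). For each $v$ we get $J(u,v)=K^{crit}(u,v;s)$ for almost
every $u$. Both sides are continuous, so they agree for every $u$.

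Finally, $m/(cn)^{1/3}\to1$. So (\ref{pointwise}) shows that the
left-hand side of (\ref{limit}), evaluated along any convergent
sequence of real points with limit $(u,v)$, tends to
$K^{crit}(u,v;s)$. The same is true along every subsequence of the
pairs $(n,N)$. Since $K^{crit}$ is continuous, this is equivalent to
uniform convergence on compact sets. Theorem \ref{main} is proved.
\hfill$\Box$

\begin{remark}
Away from $x^*$, the analyticity of $V$ was used only to know that $V$
is locally Lipschitz, that $S_V$ is a finite union of intervals, that
$\psi_V$ is continuous and almost everywhere positive on $S_V$, and
that $Z$ is finite. The conclusion of Theorem \ref{main} therefore
holds for every $V$ satisfying (\ref{growth}) that has these four
properties, is analytic near $x^*$, and has a density with a double
zero at the interior point $x^*$.
\end{remark}

\end{document}
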